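\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the low-energy $L^1\to L^\infty$ estimates of Erdo\u{g}an, Green and Toprak for the massive Dirac equation in $\R^3$ with a threshold resonance or eigenvalue. The evolution is a finite rank operator of size $t^{-1/2}$ plus an error of size $t^{-3/2}$. One argument covers every type of obstruction. It also lowers the decay exponent required of the potential from $11$ to $7$, and from $7$ to $5$ when there is no threshold eigenvalue.
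\end{abstract}

\title[Dirac operators with threshold obstructions]{A short proof of the dispersive estimates for three-dimensional Dirac operators with threshold obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the decay in time of solutions $\psi(x,t)\in\C^4$, $x\in\R^3$, of the Dirac equation
\[
 i\partial_t\psi=H\psi,\qquad H=D_m+V(x),\qquad D_m=-i\alpha\cdot\nabla+m\beta .
\]
The mass $m$ is positive, and $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian $4\times4$ matrices whose squares are the identity. Thus $I_{uc}=\frac12(I+\beta)$ is an orthogonal projection of rank two, and
\begin{equation}\label{square}
 (D_m-\lambda)(D_m+\lambda)=-\Delta+m^2-\lambda^2 .
\end{equation}
The potential is a measurable Hermitian matrix with $|V(x)|\les\la x\ra^{-\delta}$. The operator $H$ is self-adjoint on $H^1(\R^3)$, and its essential spectrum is $(-\infty,-m]\cup[m,\infty)$; see \cite{Th}. We work at the threshold $m$. Replacing $H$ by $-H$ gives the same results at $-m$.

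A \emph{threshold resonance} is a distributional solution of $H\psi=m\psi$ such that $\psi\notin L^2$ and $\la x\ra^{-1/2-\eps}\psi\in L^2$ for every $\eps>0$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $m$ and be supported in a sufficiently small neighborhood of $m$. We prove the following two theorems.

\begin{theorem}\label{thm1}
Let $\delta>7$, and suppose that $m$ is not an eigenvalue of $H$. A threshold resonance is allowed. There are operators $K_t$ of rank at most two, with $\sup_t\|K_t\|_{L^1\to L^\infty}<\infty$, for which
\begin{equation}\label{main}
 \big\|e^{-itH}P_{ac}(H)\chi(H)-\la t\ra^{-1/2}K_t\big\|_{L^1\to L^\infty}\les\la t\ra^{-3/2},\qquad t\in\R .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\delta>7$, and suppose that $m$ is an eigenvalue of $H$, with or without a resonance. Then \eqref{main} holds with operators $K_t$ of bounded finite rank satisfying $\sup_t\|K_t\|_{L^1\to L^\infty}<\infty$.
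\end{theorem}

These are Theorems 1.1 and 1.2 of Erdo\u{g}an, Green and Toprak \cite{EGT}, where the second is proved for $\delta>11$. Remark~\ref{five} shows that $\delta>5$ suffices in the first. Proposition~\ref{lead} recovers the description given in \cite{EGT} of the leading part of $K_t$ in terms of resonances.

For Schr\"odinger operators, threshold expansions go back to Jensen and Kato \cite{JK}. Estimates like \eqref{main} are due to Erdo\u{g}an and Schlag \cite{ES} and to Yajima \cite{Ya}, and Beceanu \cite{Be} weakened their hypotheses. Boussa\"id \cite{Bo} treated Dirac operators with regular thresholds, including the high energies. The proof in \cite{EGT} applies the inversion lemma of Jensen and Nenciu \cite{JN} once or twice, depending on the obstruction. It computes the singular coefficients and proves that the last operator in the scheme is invertible. It then estimates the Born series and each singular term separately. Recent work in dimension four \cite{GLL} also proceeds by explicit expansions for each type of obstruction.

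Three observations replace these computations. Write $\lambda=\sqrt{m^2+z^2}$.
\begin{enumerate}
\item After conjugation by $e^{iz|x|}$, the Lippmann--Schwinger operator is several times differentiable in $z$ on one fixed space of functions that are $O(\la x\ra^{-1})$. Its inverse therefore gives pointwise bounds directly.
\item The bound $\|(H-\lambda)^{-1}\|\le|\im\lambda|^{-1}$ already forces this inverse to have a pole of order at most two, with a finite rank singular part. No coefficient of the free resolvent expansion has to be inverted.
\item The singular part produces one scalar oscillatory integral, and its primitive, evaluated at $|x|+|y|$. The mean value theorem separates $x$ from $y$.
\end{enumerate}

Several ingredients have a history. Conjugation by the outgoing phase is used by Vasy \cite{Va} in a microlocal setting, and the outer phases are factored out of resolvent kernels in \cite{Ya,EGT}. Lemma~\ref{pole} is a finitely differentiable form of the factorization of Gohberg and Sigal \cite{GS}. That self-adjointness limits the order of a threshold pole is well known; see \cite{JN} and \cite[Chapter 3]{DZ}. Smoothing by powers of a resolvent is a standard device \cite{Si}. From \cite{EGT} we keep the integration over the whole $z$-axis, the integration by parts followed by van der Corput's lemma, and the use of the $\la x\ra^{-1}$ tail to tell resonances from eigenfunctions. No result of these papers is assumed. Beyond basic functional analysis we use only two one-dimensional estimates from \cite{St}, stated in Section~\ref{sec:disp}.

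We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\la f,g\ra=\int f^*g$. Functions take values in $\C^4$, and operators act on matrix-valued functions column by column. Implicit constants may depend on $m$, $V$ and $\chi$.

Section~\ref{sec:res} describes the resolvent near the threshold, and Section~\ref{sec:disp} proves both theorems. Section~\ref{sec:thr}, which is not needed for them, identifies the leading term.

\section{The resolvent near the threshold}\label{sec:res}

Let $\Omega=\{z:|z|\le z_0,\ \im z\ge0\}$, where $z_0<\min(1,m)$ will be decreased finitely many times. Put $\lambda=\lambda(z)=\sqrt{m^2+z^2}$, $\mR_0(z)=(D_m-\lambda)^{-1}$ and $\mR_V(z)=(H-\lambda)^{-1}$. By \eqref{square}, for $\im z>0$,
\begin{equation}\label{kernel}
 \mR_0(z)(x,y)=e^{iz|x-y|}N(z,x-y),\qquad
 N(z,x)=\frac1{4\pi|x|}\Big(\frac{i\alpha\cdot x}{|x|^2}+\frac{z\,\alpha\cdot x}{|x|}+m\beta+\lambda\Big).
\end{equation}
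We use this kernel to define $\mR_0(z)$ on all of $\Omega$. For every $j\geq0$,
\[
 |\partial_z^jN(z,x)|\les h(x):=|x|^{-1}+|x|^{-2}.
\]
Since $h\in L^{4/3}+L^4$, H\"older's inequality and continuity of translations show that $\mR_0(z)$ maps bounded subsets of $L^{4/3}\cap L^4$ to bounded equicontinuous sets. We will often use
\begin{equation}\label{conv}
 \int_{\R^3}\frac{\la y\ra^{-s}}{|x-y|^{p}}\,dy\les\la x\ra^{-p},\qquad s>3,\quad 0\le p<3 .
\end{equation}
To see this, split the integral at $|x-y|=\la x\ra/2$ and note that $\la y\ra\ge\la x\ra/2$ on the inner region.

Derivatives on $\Omega$ are complex derivatives, continuous up to the boundary. As $\Omega$ is convex, $(F(z)-F(0))/z=\int_0^1F'(sz)\,ds$ is $C^{k-1}$ whenever $F$ is $C^k$. For $0<\eps<1$, the $C^{k,\eps}$ norm of $z\mapsto e^{iz\theta}$ is $O(\la\theta\ra^{k+\eps})$. This holds on $\Omega$ if $\theta\ge0$, and on $[-z_0,z_0]$ for all real $\theta$.

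Let $Y$ be the Banach space of continuous functions with $\|u\|=\sup_x\la x\ra|u(x)|<\infty$. Define
\[
 A(z)=I+e^{-iz|x|}\,\mR_0(z)V\,e^{iz|x|},\qquad c(u)=-\frac m{2\pi}I_{uc}\int_{\R^3}Vu\,dx ,
\]
where the exponentials are multiplication operators.

\begin{lemma}\label{smooth}
Let $k\ge1$ and $\delta>k+2$. Then $A$ is a $C^k$ function from $\Omega$ to the bounded operators on $Y$. The operator $A(0)-I$ is compact, and
\begin{equation}\label{tail}
 \big|\mR_0(0)Vu(x)+c(u)\la x\ra^{-1}\big|\les\la x\ra^{-2}\|u\|,\qquad u\in Y .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $A(z)-I$ is $e^{iz\theta}N(z,x-y)V(y)$, where
\[
 \theta=|x-y|+|y|-|x|\in[0,2|y|].
\]
Its $C^{k,\eps}(\Omega)$ norm is therefore $O(h(x-y)\la y\ra^{k+\eps-\delta})$. For small $\eps$ this majorant is bounded on $\la x\ra^{-1}L^\infty$, by \eqref{conv}. This proves the first claim. Next, $|\la x\ra-|x-y||\le1+|y|$, so
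\[
 \Big|N(0,x-y)-\frac{mI_{uc}}{2\pi\la x\ra}\Big|\les\frac1{|x-y|^2}+\frac{\la y\ra}{\la x\ra|x-y|},
\]
and \eqref{conv} gives \eqref{tail}. Thus, up to an operator of rank at most two, $\mR_0(0)V$ maps the unit ball of $Y$ to an equicontinuous family that is uniformly $O(\la x\ra^{-2})$. Such a family is precompact in $Y$ by the Arzel\`a--Ascoli theorem.
\end{proof}

The next lemma is valid in any Banach space. Let $\Gamma$ denote the ray $\arg z=\pi/4$.

\begin{lemma}\label{pole}
Let $A$ be a $C^k$ family of bounded operators on $\Omega$ with $A(0)-I$ compact, and let $0\le p\le k$ be an integer. Suppose that
\begin{equation}\label{apriori}
 \|u\|\les|z|^{-p}\|A(z)u\|\qquad\text{for all $u$ and all small $z\in\Gamma$.}
\end{equation}
Then, after decreasing $z_0$, the operator $A(z)$ is invertible for $z\ne0$, and $W(z)=z^pA(z)^{-1}$ extends to a $C^{k-p}$ family on $\Omega$. If $j<p$ and $j\le k-p$, then $W^{(j)}(0)$ has finite rank.
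\end{lemma}

\begin{proof}
We use induction on $p$. If $p=0$, then $A(0)$ is injective, hence invertible, and the claim follows.

Let $p\ge1$. Choose a bounded projection $S$ onto the finite dimensional space $\ker A(0)$, and put $Q=I-S$. Since $A(0)$ has closed range,
\begin{equation}\label{below}
 \|Qu\|\les\|A(0)u\| .
\end{equation}
Because $A(0)S=0$, the family $A_1(z)=A(z)(Q+z^{-1}S)$ is $C^{k-1}$. Its value at zero is $A(0)+A'(0)S$, a compact perturbation of $I$. Given $v$, let $u=(Q+z^{-1}S)v$, so that $v=Qu+zSu$ and $A_1(z)v=A(z)u$. For small $z\in\Gamma$,
\[
 \|v\|\les\|A(0)u\|+|z|\|u\|\les\|A(z)u\|+|z|\|u\|\les|z|^{1-p}\|A_1(z)v\| .
\]
So the induction hypothesis applies to $A_1$, with $k-1$ and $p-1$. Writing $W_1=z^{p-1}A_1^{-1}$, we have $W=(S+zQ)W_1\in C^{k-p}$. Finally, $W^{(j)}(0)=SW_1^{(j)}(0)+jQW_1^{(j-1)}(0)$ has finite rank for $j<p$.
\end{proof}

\begin{lemma}\label{two}
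If $\delta>3$, the family $A$ of Lemma~\ref{smooth} satisfies \eqref{apriori} on $Y$ with $p=2$.
\end{lemma}

\begin{proof}
Let $z\in\Gamma\cap\Omega$, $u\in Y$ and $f=A(z)u$. The function $e^{iz|x|}u$ is in $L^2$, where $I+\mR_0V$ has the inverse $I-\mR_VV$. Hence
\begin{equation}\label{uf}
 e^{iz|x|}(u-f)=-\mR_V(z)Ve^{iz|x|}f .
\end{equation}
On $\Gamma$ we have $\im\lambda\gtrsim|z|^2$, so $\|\mR_V(z)\|_{L^2\to L^2}\les|z|^{-2}$. Since $e^{-|x|}\le|e^{iz|x|}|\le1$, it follows that $\|e^{-|x|}u\|_2\les|z|^{-2}\|f\|$. All norms on $\ker A(0)$ are equivalent, so with $S$ and $Q$ as above,
\[
 \|Su\|\les\|e^{-|x|}Su\|_2\les\|e^{-|x|}u\|_2+\|Qu\|.
\]
By \eqref{below},
\[
 \|u\|\les\|A(0)u\|+\|e^{-|x|}u\|_2\les|z|\|u\|+|z|^{-2}\|f\| .
\]
For small $z$ the first term on the right can be absorbed.
\end{proof}

From now on $\delta>7$. The three lemmas, with $k=5$ and $p=2$, give
\begin{equation}\label{W}
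 W(z)=z^2A(z)^{-1}\in C^3(\Omega),\qquad W(0)\text{ and }W'(0)\text{ have finite rank.}
\end{equation}

Suppose that $|f(x)|\les e^{-|x|}$, and put $g(z)=e^{-iz|x|}\mR_0(z)f$. Since $||x-y|-|x||\le|y|$ and $z_0<1$, \eqref{conv} shows that $g:\Omega\to Y$ is Lipschitz. For nonreal $\lambda$, the equation $(I+\mR_0V)\mR_Vf=\mR_0f$ gives
\begin{equation}\label{RV}
 \mR_V(z)f=e^{iz|x|}A(z)^{-1}g(z)=\mR_0(z)f-z^{-2}e^{iz|x|}W(z)(A(z)-I)g(z).
\end{equation}
This extends $\mR_V(z)f$ continuously to $\Omega\setminus\{0\}$. For real $z$ with $\pm z>0$, the extension is the boundary value $(H-\lambda\mp i0)^{-1}f$.

Let $\cN=\ker A(0)$, a finite dimensional subspace of $Y$. Let $P$ be the orthogonal projection of $L^2$ onto $\ker(H-m)$.

\begin{lemma}\label{null}
For $f$ as above, $z^2\mR_V(z)f\to-2mPf$ pointwise as $z\to0$ in $\Omega$. The projection $P$ has finite rank, and each function in its range is $O(\la x\ra^{-2})$. If $P=0$, then $c$ is injective on $\cN$, and so $\dim\cN\le2$.
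\end{lemma}

\begin{proof}
By \eqref{RV}, the pointwise limit is $W(0)g(0)$. It lies in $\cN$ because $A(0)W(0)=0$. Along $\Gamma$, the spectral theorem shows that $z^2\mR_V(z)=(\lambda+m)(\lambda-m)(H-\lambda)^{-1}$ tends strongly to $-2mP$ on $L^2$. This identifies the limit. As the admissible $f$ are dense in $L^2$, it also shows that $\ran P\subset\cN$.

Each $\psi\in\cN$ satisfies $\psi=-\mR_0(0)V\psi$. By \eqref{square} and \eqref{tail}, $H\psi=m\psi$ in distributions and
\[
 \psi(x)=c(\psi)\la x\ra^{-1}+O(\la x\ra^{-2}).
\]
Therefore $\psi\in\ran P$ exactly when $c(\psi)=0$. Since $c$ takes values in the two dimensional space $\ran I_{uc}$, the remaining claims follow.
\end{proof}

The following lemma disposes of the local singularity of the resolvent kernel.

\begin{lemma}\label{B}
For large $\mu>0$, the operator $(H-i\mu)^{-1}$ preserves $L^1\cap L^2$, and $B=(H-i\mu)^{-4}$ has a kernel with $|B(x,y)|\les e^{-|x-y|}$.
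\end{lemma}

\begin{proof}
Put $\kappa=\sqrt{m^2+\mu^2}$. By \eqref{kernel} with $z=i\kappa$ and $\lambda=i\mu$, the kernel of $(D_m-i\mu)^{-1}$ is bounded by $e^{-|x-y|}q(x-y)$, where
\[
 q(x)=(|x|^{-2}+\kappa|x|^{-1})e^{-(\kappa-1)|x|}.
\]
We have $q\in L^{4/3}$ and $\|q\|_1=O(1/\kappa)$. Once $\|V\|_\infty\|q\|_1<1$, the Neumann series bounds the kernel of $(H-i\mu)^{-1}$ by $e^{-|x-y|}w(x-y)$, where
\[
 w=\sum_{n\ge0}\|V\|_\infty^n\,q^{*(n+1)}\in L^1\cap L^{4/3}.
\]
By Young's inequality $w*w\in L^2$, so $w*w*w*w$ is bounded.
\end{proof}

Fix such a $\mu$, and write $b_y=B(\cdot,y)$.

\begin{prop}\label{structure}
For real $z$ with $0<|z|\le z_0$,
\begin{equation}\label{split}
 [\mR_V(z)b_y](x)=[\mR_0(z)b_y](x)+z^{-2}e^{iz(|x|+|y|)}a(z,x,y),
\end{equation}
where $\|a(\cdot,x,y)\|_{C^3[-z_0,z_0]}\les\la x\ra^{-1}\la y\ra^{-1}$. The kernels $a_0=a|_{z=0}$ and $a_1=\partial_za|_{z=0}$ define operators of finite rank, and
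\[
 |a_0(x,y)|\les\la x\ra^{-2}\la y\ra^{-2}.
\]
If $P=0$, then $a_0=0$ and the columns of $a_1(\cdot,y)$ lie in $\cN$, so $a_1$ has rank at most two.
\end{prop}

\begin{proof}
By \eqref{RV}, the identity \eqref{split} holds with $a(z,\cdot,y)=-W(z)G_y(z)$, where
\[
 G_y(z)(x)=\iint e^{iz\theta}N(z,x-u)V(u)N(z,u-v)B(v,y)\,dv\,du
\]
and $\theta=|x-u|-|x|+|u-v|-|y|$. We have $|\theta|\le2|u|+|v-y|$. Integrating first in $v$, by Lemma~\ref{B} and \eqref{conv}, we get
\begin{equation}\label{G}
 \|G_y(\cdot)(x)\|_{C^{3,\eps}[-z_0,z_0]}\les\int h(x-u)\la u\ra^{3+\eps-\delta}\la u-y\ra^{-1}\,du\les\la x\ra^{-1}\la y\ra^{-1}
\end{equation}
for small $\eps$. The last step uses $\la u-y\ra^{-1}\les\la u\ra\la y\ra^{-1}$ and \eqref{conv}. Thus $G_y$ is $C^3$ with values in $Y$, with norm $O(\la y\ra^{-1})$, and \eqref{W} gives the bound on $a$.

The columns of $a_0(\cdot,y)$ and $a_1(\cdot,y)$ lie in $\ran W(0)+\ran W'(0)$, which is finite dimensional and independent of $y$. By Lemma~\ref{null},
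\[
 a_0(x,y)=-2m[Pb_y](x)=-2m\sum_j\varphi_j(x)\la\varphi_j,b_y\ra ,
\]
where the $\varphi_j=O(\la x\ra^{-2})$ form an orthonormal basis of $\ran P$. This gives the bound on $a_0$. If $P=0$, then $a_0=0$ and $a/z\to a_1$ in $Y$ as $z\to0$. Since $A(z)a/z=-zG_y(z)\to0$, we obtain $A(0)a_1(\cdot,y)=0$.
\end{proof}

\section{The dispersive bounds}\label{sec:disp}

Take the support of $\chi$ inside $\{\lambda:|\lambda-m|<\lambda(z_0)-m\}$, and put
\[
 \phi(z)=\frac{(\lambda-i\mu)^4\chi(\lambda)}{2\pi i\lambda},\qquad\lambda=\lambda(z).
\]
This function is smooth, even, and supported in $(-z_0,z_0)$, and $\phi(0)\neq0$.

\subsection{Oscillatory integrals}

For real $r$ define
\[
 \cI_t(r)=\int_\R e^{-it\lambda+izr}\phi(z)\,dz,\qquad
 \cJ_t(r)=\mathrm{p.v.}\!\int_\R e^{-it\lambda+izr}\phi(z)\,\frac{dz}z=i\int_0^r\cI_t(s)\,ds .
\]
The last equality holds because $e^{-it\lambda}\phi$ is even.

We use two facts from \cite[Chapter VIII, \S1]{St}. The first is van der Corput's lemma: if $\Phi$ is smooth and real, $b\in C^1_c(\R)$, and $|\Phi''|\ge\tau>0$ on an interval containing the support of $b$, then $|\int e^{i\Phi}b|\les\tau^{-1/2}\|b'\|_1$. Since $\lambda''=m^2\lambda^{-3}$, it applies to $\Phi=-t\lambda+zr$ with $\tau\approx|t|$, uniformly in $r$. The second is stationary phase at the nondegenerate critical point $z=0$ of $\lambda$:
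\begin{equation}\label{sp}
 \cI_t(0)=\phi(0)\,(2\pi m/|t|)^{1/2}e^{-imt\mp i\pi/4}+O(|t|^{-3/2}),\qquad\pm t\ge1 .
\end{equation}

\begin{lemma}\label{osc}
If $\rho\in C^2[-z_0,z_0]$ and $\rho(0)=0$, then
\[
 \Big|\int_\R e^{-it\lambda+izr}\phi(z)\rho(z)\,dz\Big|\les\la t\ra^{-3/2}\la r\ra\,\|\rho\|_{C^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $|t|\ge1$ and $\|\rho\|_{C^2}=1$. Let $b=\phi\rho/\lambda'=\lambda\phi\rho/z$. Then $|b|+|b'|\les1$, and $zb''=(zb)''-2b'$ is bounded for $z\ne0$. After an integration by parts, the integral equals
\[
 \frac1{it}\int_\R e^{-it\lambda+izr}(irb+b')\,dz .
\]
Van der Corput's lemma bounds the contribution of $irb$ by $|r||t|^{-3/2}$.

For $b'$, the part of the integral over $|z|\le|t|^{-1/2}$ is $O(|t|^{-1/2})$. On the rest, write the integrand as $\lambda'e^{-it\lambda}F$ with $F=e^{izr}b'/\lambda'$. Then $|F|\les|z|^{-1}$ and $|F'|\les\la r\ra z^{-2}$. A second integration by parts bounds this part by $\la r\ra|t|^{-1/2}$.
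\end{proof}

Van der Corput's lemma, and Lemma~\ref{osc} with $\rho=iz$, give
\begin{equation}\label{IJ}
 |\cI_t(r)|\les\la t\ra^{-1/2},\qquad|\cJ_t(r)|\les\la t\ra^{-1/2}|r|,\qquad|\cI_t'(r)|\les\la t\ra^{-3/2}\la r\ra .
\end{equation}
By \eqref{sp} we can fix $T\ge1$ such that $|\cI_t(0)|\gtrsim|t|^{-1/2}$ for $|t|\ge T$.

\begin{lemma}\label{sep}
For $|t|\ge T$ and $r,s\ge0$,
\begin{align*}
 \big|\cI_t(r+s)-\cI_t(r)\cI_t(s)/\cI_t(0)\big|&\les|t|^{-3/2}\la r\ra\la s\ra,\\
 \big|\cJ_t(r+s)-\cJ_t(r)-\cJ_t(s)\big|&\les|t|^{-3/2}\la r\ra^2\la s\ra^2 .
\end{align*}
\end{lemma}

\begin{proof}
By symmetry assume $s\le r$. The first difference equals
\[
 [\cI_t(r+s)-\cI_t(r)]-\frac{\cI_t(r)}{\cI_t(0)}[\cI_t(s)-\cI_t(0)].
\]
The quotient is bounded. Each bracket is an increment over an interval of length $s$ inside $[0,2r]$, so it is $O(|t|^{-3/2}\la r\ra s)$ by \eqref{IJ}. The second difference equals $i\int_0^r\int_0^s\cI_t'(u+v)\,dv\,du$, and \eqref{IJ} applies again.
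\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

The spectrum of $H$ in $(-m,m]$ is countable. In $(m,\lambda(z_0))$ it is absolutely continuous, because the boundary values in \eqref{RV} are continuous. Hence
\[
 e^{-itH}P_{ac}(H)\chi(H)=\Phi_t(H)B,\qquad\Phi_t(\lambda)=\mathbf 1_{(m,\infty)}(\lambda)\,e^{-it\lambda}(\lambda-i\mu)^4\chi(\lambda).
\]
For $f\in L^1\cap L^2$ we have $Bf=\int b_yf(y)\,dy$, as an integral with values in $L^2$. So the evolution has the kernel $U_t(x,y)=[\Phi_t(H)b_y](x)$, and it is enough to prove pointwise bounds on kernels.

Apply Stone's formula on $(\lambda(\eta),\infty)$, substitute $d\lambda=z\,dz/\lambda$, and let $\eta\downarrow0$. The truncated spectral integrals converge in $L^2$ to $\Phi_t(H)b_y$. They also converge pointwise, by \eqref{split}. The two boundary values correspond to the two signs of $z$, so
\[
 U_t(x,y)=\mathrm{p.v.}\!\int_\R e^{-it\lambda}\phi(z)\,z\,[\mR_V(z)b_y](x)\,dz .
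\]

We insert \eqref{split}. For the free term, Lemma~\ref{osc} with $\rho(z)=zN(z,x-v)$ and $r=|x-v|$ gives the bound
\[
 \la t\ra^{-3/2}\int\la x-v\ra h(x-v)e^{-|v-y|}\,dv\les\la t\ra^{-3/2}.
\]
In the other term write $a/z=a_0/z+a_1+\rho$. Then $\rho(0)=0$ and $\|\rho\|_{C^2}\les\la x\ra^{-1}\la y\ra^{-1}$. By Lemma~\ref{osc} with $r=|x|+|y|\les\la x\ra\la y\ra$, the contribution of $\rho$ is also $O(\la t\ra^{-3/2})$. Thus, uniformly in $x$ and $y$,
\begin{equation}\label{U}
 U_t(x,y)=\cJ_t(|x|+|y|)\,a_0(x,y)+\cI_t(|x|+|y|)\,a_1(x,y)+O(\la t\ra^{-3/2}).
\end{equation}

For $|t|<T$ the right side is bounded, by \eqref{IJ}, and we take $K_t=0$. For $|t|\ge T$ we take
\begin{equation}\label{K}
 K_t(x,y)=\la t\ra^{1/2}\Big[\big(\cJ_t(|x|)+\cJ_t(|y|)\big)a_0(x,y)+\frac{\cI_t(|x|)\cI_t(|y|)}{\cI_t(0)}\,a_1(x,y)\Big].
\end{equation}
Recall that $|a_0|\les\la x\ra^{-2}\la y\ra^{-2}$ and $|a_1|\les\la x\ra^{-1}\la y\ra^{-1}$. These weights cancel the growth in Lemma~\ref{sep}, so \eqref{U} implies \eqref{main}. By \eqref{IJ}, the kernel $K_t$ is uniformly bounded. Its rank is at most $2\operatorname{rank}a_0+\operatorname{rank}a_1$. By Proposition~\ref{structure} this number is finite, and it is at most two if $m$ is not an eigenvalue. \qed

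\begin{rmk}\label{five}
Theorem~\ref{thm1} holds for $\delta>5$. In that case $A\in C^3$, and Lemmas~\ref{pole} and \ref{two} give $W\in C^1$, which is enough for Lemma~\ref{null}. Multiplying \eqref{uf} by $z^2$ and letting $z\to0$ along $\Gamma$ shows that $W(0)=2mPV=0$. So \eqref{apriori} holds with $p=1$, and Lemma~\ref{pole} gives $zA(z)^{-1}\in C^2$. Moreover,
\[
 \int h(x-u)\la u\ra^{-s}\la u-y\ra^{-1}\,du\les\la x\ra^{-1}\la y\ra^{-1},\qquad s>3 .
\]
Indeed, the region $|x-u|<1$ contributes $O(\la x\ra^{-3}\la x-y\ra^{-1})$, and Cauchy--Schwarz and \eqref{conv} handle the rest. Hence \eqref{G} holds with $2$ in place of $3$. It follows that $a/z=-zA^{-1}G_y$ has $C^2$ norm $O(\la x\ra^{-1}\la y\ra^{-1})$, and that the columns of its value at zero lie in $\cN$. The proof above uses nothing more.
\end{rmk}

\section{Threshold resonances and the leading term}\label{sec:thr}

Assume that $m$ is not an eigenvalue. By Lemma~\ref{null}, $\cN$ has a basis $\{\psi_j\}$, of at most two elements, such that the vectors $c(\psi_j)\in\C^4$ are orthonormal. Define
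\[
 P_r^\pm(x,y)=\frac{e^{\mp i\pi/4}m^{1/2}}{(2\pi)^{3/2}}\sum_j\psi_j(x)\psi_j(y)^* .
\]

\begin{prop}\label{lead}
The threshold resonances are exactly the nonzero elements of $\cN=\ran P_r^\pm$. For $\pm t\ge0$ and $0\le\gamma\le1$, the operator $K_t$ constructed above satisfies
\[
 |K_t(x,y)-e^{-imt}P_r^\pm(x,y)|\les\la x\ra^\gamma\la y\ra^\gamma\la t\ra^{-\gamma}
\]
for almost every $x$ and $y$.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{null} shows that the nonzero elements of $\cN$ are resonances. Conversely, let $\psi$ be a resonance. Then $V\psi\in L^1\cap L^2$, so $\mR_0(0)V\psi\in L^4$ by Young's inequality. The function $\psi+\mR_0(0)V\psi$ is annihilated by $D_m-m$, so it is harmonic. It lies in $\la x\ra L^2$, and hence vanishes by the mean value property. Now $V\psi\in L^{4/3}\cap L^4$, so $\psi$ is bounded and continuous. By \eqref{conv}, $\psi\in Y$, and thus $\psi\in\cN$.

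We next compute $a_1$. For real $z\neq0$, the function $u_z=\mR_V(z)b_y$ satisfies $u_z+\mR_0(z)Vu_z=\mR_0(z)b_y$. Pair this equation with $V\psi_j$. Since $\mR_0(0)$ is symmetric and $\mR_0(0)V\psi_j=-\psi_j$, we get
\[
 \Big\la V\psi_j,\frac{\mR_0(z)-\mR_0(0)}z\,V(zu_z)\Big\ra=\la V\psi_j,\mR_0(z)b_y\ra .
\]
As $z\to0$, $zu_z\to a_1(\cdot,y)$ pointwise and boundedly. By \eqref{kernel}, the kernel of the difference quotient is $O(1+h(x-y))$ and tends to $\frac{im}{2\pi}I_{uc}$. Dominated convergence yields
\[
 \frac{2\pi i}m\,c(\psi_j)^*c(a_1(\cdot,y))=-\la\psi_j,b_y\ra .
\]

If $f\in L^1\cap L^2$, then $v=(H-i\mu)^{-1}f\in H^1\cap L^1$ by Lemma~\ref{B}. Cutting $v$ off to large balls shows that $\la\psi_j,(H-m)v\ra=0$, that is, $\la\psi_j,f\ra=(m-i\mu)\la\psi_j,v\ra$. Four applications give $\la\psi_j,b_y\ra=(m-i\mu)^{-4}\psi_j(y)^*$ for almost every $y$. Since the columns of $a_1(\cdot,y)$ lie in $\cN$,
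\[
 a_1(x,y)=\frac{im}{2\pi}(m-i\mu)^{-4}\sum_j\psi_j(x)\psi_j(y)^* .
\]

Let $|t|\ge T$. By \eqref{sp}, $\la t\ra^{1/2}\cI_t(0)a_1=e^{-imt}P_r^\pm+O(|t|^{-1})$. By \eqref{IJ}, $|\cI_t(r)-\cI_t(0)|\les|t|^{-3/2}\la r\ra^2$. Inserting these in \eqref{K}, where $a_0=0$, we obtain
\[
 |K_t(x,y)-e^{-imt}P_r^\pm(x,y)|\les|t|^{-1}\frac{\la x\ra^2+\la y\ra^2}{\la x\ra\la y\ra}\les|t|^{-1}\la x\ra\la y\ra .
\]
The left side is also bounded uniformly in $t$, $x$ and $y$. Together these two bounds give the claim for all $t$ and $\gamma$.
\end{proof}

\end{document}
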